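\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\emptyset}{\varnothing}

\title[Torus translates of the Grassmannian]{Torus Translates of the Grassmannian and \\ the Greene--Plesser Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J33; Secondary 14M15, 14M25.}

\begin{document}

\begin{abstract}
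Coates, Doran and Kalashnikov showed that a toric variety obtained by mirror symmetry from the Gelfand--Cetlin degeneration of $\Gr(n,r)$ smooths to a Greene--Plesser quotient of $\Gr(n,r)$. We give a short proof, for all $n$ and $r$, by moving the Grassmannian with the whole torus of its toric degeneration. The translates fit into a flat family over an affine space, and the Greene--Plesser group is found by evaluating a single character.
\end{abstract}

\maketitle

\section*{Introduction}

Greene and Plesser \cite{GP} obtained the mirror of a Fermat hypersurface in $\PP^{n-1}$ by dividing by a finite group of diagonal matrices. Coates, Doran and Kalashnikov \cite{CDK} found the counterpart of this group for the Grassmannian $\Gr(n,r)=\Mat(r\times n)/\!/\GL(r)$, where $0<r<n$. It is
\[
H_{n,r}=\{(z_1,\dots,z_n) : z_1^n=\dots=z_n^n=1,\ (z_1\cdots z_n)^r=1\}/\text{scalars},
\]
and it acts by rescaling columns.

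Their main theorem derives $H_{n,r}$ from toric mirror symmetry. For a reflexive polytope $P$, write $X_P$ for the toric variety of its spanning fan, so that the Batyrev--Borisov dual of $X_P$ is $X_{P^\vee}$. The \emph{primitive dual} $Q$ of $P$ is the polytope $P^\vee$, taken in the lattice that its vertices generate. When $X_P$ is the Gelfand--Cetlin degeneration of the Grassmannian \cite{GL,BCKS}, the theorem says that $X_{Q^\vee}$ smooths to $\Gr(n,r)/H_{n,r}$ \cite[Theorem 0.1]{CDK}. We prove it in the following precise form. Put $k=n-r$, let $\PP=\PP^{\binom nr-1}$ be the Pl\"ucker space, and let $\Aff=\CC^{(r-1)\times(k-1)}$.

\begin{thm}[Theorems \ref{thm:group} and \ref{thm:smooth}]\label{thm:main}
Let $X_P\subset\PP$ be the Gelfand--Cetlin toric variety and $Q$ the primitive dual of $P$. Then $X_{Q^\vee}=X_P/G$ for a finite group $G$ acting diagonally on $\PP$, and the following hold.
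\begin{enumerate}
\item The subgroup of $G$ preserving $\Gr(n,r)$ is $H_{n,r}$.
\item There is a flat $G$-equivariant family $Z\subset\PP\times\Aff$ over $\Aff$ whose fiber over $0$ is $X_P$ and whose fiber over $(1,\dots,1)$ is $\Gr(n,r)$.
\item If no coordinate of $c\in\Aff$ vanishes, the fiber of $Z/G\to\Aff/G$ over $[c]$ is isomorphic to $\Gr(n,r)/H_{n,r}$. The reduced fiber over $[0]$ is $X_{Q^\vee}$.
\end{enumerate}
\end{thm}

Part (3) is what ``smoothing'' means in \cite{CDK}. Finite quotient singularities are allowed, and the special fiber is the variety $X_P/G$. We have made the word ``reduced'' explicit; Remark \ref{rem:reduced} shows that no construction can do without it. Part (1) is \cite[Theorem 4.9]{CDK}, and we recover the description of the fibers by equations, \cite[Theorem 4.16]{CDK}, in \S\ref{sec:equations}.

The only earlier proof that we know is the one in \cite{CDK}. From it we keep three ideas: the description of the lattice of $Q$, the use of three-term Pl\"ucker relations to test whether a group element preserves the Grassmannian, and the device of letting the group act on the coefficients of the relations. No result of that paper is assumed. Our coordinates are those of Stanley's order polytope \cite{Stanley} and Hibi's toric rings \cite{Hibi}, which Miura \cite{Miura} has also applied to mirror symmetry. Flat degenerations over affine spaces are known from cluster theory \cite{GHKK} and Gr\"obner theory \cite{BMN}, and our flatness argument is the usual one with standard monomials. Three-term relations play a similar part in Makhlin's description of the semistandard Gr\"obner cone \cite{Makhlin}.

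We do not discuss the further results of \cite{CDK} on variation of GIT and on the Eguchi--Hori--Xiong mirror. For the candidate mirror proposed there, see Salerno--Whitcher--Yu \cite{SWY}.

\section*{Overview of results}

\subsection*{From the finite group to the torus}
In \cite{CDK}, the group $G$ is a quotient of a group acting on Cox coordinates, one for each arrow of a ladder quiver. The subgroup preserving the Grassmannian is found by bringing lifts to a normal form and then inducting across the quiver. We regard $G$ instead as a subgroup of the dense torus $T$ of $X_P$, whose elements are $r\times k$ arrays $(t_{ij})$. Everything then follows from the exact sequence
\[
1\longrightarrow D\longrightarrow T\xrightarrow{\ \delta\ }(\CC^*)^{(r-1)\times(k-1)}\longrightarrow 1,
\qquad \delta(t)_{ij}=t_{ij}/t_{i+1,j+1},
\]
in which $D$ is the diagonal torus of $\PGL(n)$. The group $G$ is cut out of the $n$-torsion of $T$ by one character. On the $n$-torsion of $D$ this character is $(z_1\cdots z_n)^r$, so $G\cap D=H_{n,r}$.

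\subsection*{Smoothing}
The fiber of $Z$ over $\delta(t)$ is the translate $t\cdot\Gr(n,r)$. The stabilizer of this point in $G$ is $G\cap D$, so the quotient family has fiber $\Gr(n,r)/H_{n,r}$. There are no components to count, and $\gcd(n,r)$ plays no role in the proof of Theorem \ref{thm:main}.

\section*{Plan of the paper}
We locate $G$ inside $T$ in \S\ref{sec:lattices} and construct $Z$ in \S\ref{sec:GC}. In \S\ref{sec:smoothing} we take the quotient, and then compare it with the family of \cite{CDK}.

\section{Lattices and the Batyrev--Borisov dual}\label{sec:lattices}

\subsection{Boxes and partitions}
Index the boxes of an $r\times k$ rectangle by pairs $(i,j)$, as in a matrix. Let $M=\ZZ^{r\times k}$, let $N$ be the dual lattice, with basis the coordinate functions $x_{ij}$, and let $T=\Hom(M,\CC^*)=(\CC^*)^{r\times k}$. For $m\in M$ and $t\in T$, write $t^m=\prod t_{ij}^{m_{ij}}$.

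All partitions fit in the rectangle and are identified with their sets of boxes. We write $m_\lambda\in M$ for the indicator function of a partition $\lambda$, and abbreviate $t^{m_\lambda}$ to $t^\lambda$.

The Gelfand--Cetlin toric variety is $X_P$, where $P\subset N_\RR$ has vertices
\[
-x_{11},\qquad x_{rk},\qquad x_{ij}-x_{i+1,j}\ \ (i<r),\qquad x_{ij}-x_{i,j+1}\ \ (j<k).
\]
This is the polytope $P_{n,r}$ of \cite{CDK}, where the basis $-x_{ij}$ is used. Its dual $P^\vee\subset M_\RR$ is the set on which all these linear functions are at least $-1$.

\subsection{The group $G$}
\begin{mydef}
Define $h\in M$ by $h_{ij}=n+1-i-j$, and set
\[
G=\{t\in T: t_{ij}^n=1\text{ for all }i,j,\text{ and }t^h=1\}.
\]
\end{mydef}

\begin{lem}\label{lem:G}
The Batyrev--Borisov dual of $X_Q$ is $X_P/G$.
\end{lem}

\begin{proof}
The vertex $-x_{11}$ takes the value $1-n$ on $h$, and the other vertices take the value $1$. So $ny-h$ lies in $P^\vee$ exactly when the array $y$ has entries in $[0,1]$ and weakly decreases along rows and columns. Such a $y$ is the average, over $s\in[0,1]$, of the indicator functions of the partitions $\{(i,j):y_{ij}>s\}$. These arrays therefore form the convex hull of the $m_\lambda$. Each $m_\lambda$ is a vertex of the unit cube, so the vertices of $P^\vee$ are precisely the points $nm_\lambda-h$.

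We have $m_\emptyset=0$, and the $m_\lambda$ generate $M$ because every box is the difference of two partitions. Hence the lattice of $Q$ is $\overline M=nM+\ZZ h$, and $G$ is its annihilator in $T$. The polytope $Q^\vee$ is $P$, taken in the lattice dual to $\overline M$. Thus $X_{Q^\vee}$ and $X_P$ are built from the same cones $\sigma$, and for each of them $\CC[\sigma^\vee\cap\overline M]=\CC[\sigma^\vee\cap M]^G$.
\end{proof}

\section{The Gelfand--Cetlin degeneration and its torus}\label{sec:GC}

\subsection{Background on Pl\"ucker relations}
The Pl\"ucker coordinate $p_\lambda$ is the maximal minor on the set of columns
\[
I_\lambda=\{\lambda_i+r+1-i:1\le i\le r\}.
\]
A monomial in the $p_\lambda$ is \emph{standard} if its partitions are totally ordered by inclusion. We use the classical description of the degeneration: the straightening law of Hodge, in the form used by Gonciulea--Lakshmibai, and the equations of the special fiber. See also \cite[Chapter 14]{MS} and \cite[\S3]{Makhlin}.

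\begin{thm}[\cite{GL,Hibi,BCKS}]\label{thm:classical}\leavevmode
\begin{enumerate}
\item The standard monomials are a basis of the homogeneous coordinate ring of $\Gr(n,r)$. The ideal of $\Gr(n,r)$ is generated by relations
\begin{equation}\label{eq:straight}
p_\lambda p_\mu-p_{\lambda\cap\mu}\,p_{\lambda\cup\mu}+\sum a^{\lambda\mu}_{\alpha\beta}\,p_\alpha p_\beta,
\end{equation}
one for each incomparable pair $\lambda,\mu$. The $a^{\lambda\mu}_{\alpha\beta}$ are constants, and the sum is over $\alpha\subsetneq\lambda\cap\mu$ and $\beta\supsetneq\lambda\cup\mu$ with $I_\alpha\sqcup I_\beta=I_\lambda\sqcup I_\mu$ as multisets.
\item The map $t\mapsto[t^\lambda]_\lambda$ extends to a closed embedding $X_P\subset\PP$, whose ideal is generated by the binomials $p_\lambda p_\mu-p_{\lambda\cap\mu}\,p_{\lambda\cup\mu}$.
\end{enumerate}
\end{thm}

In particular, the action of $T$ on $X_P$ extends to $\PP$, by $(t\cdot p)_\lambda=t^\lambda p_\lambda$.

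\subsection{The diagonal torus}
Let $c_{ij}$, for $i<r$ and $j<k$, be the coordinates on $\Aff$, and let $S\subset\Aff$ be the torus where none of them vanishes. Define
\[
\delta:T\to S,\qquad \delta(t)_{ij}=t_{ij}/t_{i+1,j+1}.
\]
A \emph{diagonal} is the set of boxes with a given value of $j-i$. Solving along each diagonal shows that $\delta$ is surjective, and also that it is surjective on $n$-torsion. Its kernel $D$ consists of the arrays that are constant on each of the $n-1$ diagonals.

\begin{lem}\label{lem:D}
The formula $t_{ij}=z_{r+j-i+1}/z_{r+j-i}$ defines an isomorphism $z\mapsto t$ from $(\CC^*)^n/\mathrm{scalars}$ to $D$, and
\begin{equation}\label{eq:weights}
t^\lambda=\frac{\prod_{l\in I_\lambda}z_l}{z_1\cdots z_r}.
\end{equation}
So $D$ preserves $\Gr(n,r)$, and acts on it by rescaling columns.
\end{lem}

\begin{proof}
The index $r+j-i$ numbers the diagonals from $1$ to $n-1$, which gives the isomorphism. Formula \eqref{eq:weights} holds for $\lambda=\emptyset$. It follows in general because adding the box $(i,j)$ to $\lambda$ replaces the element $r+j-i$ of $I_\lambda$ by $r+j-i+1$.
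\end{proof}

\subsection{The family of translates}

\begin{lem}\label{lem:monomial}
For each term of the sum in \eqref{eq:straight} there is a nonconstant monomial $\kappa^{\lambda\mu}_{\alpha\beta}\in\CC[\Aff]$ such that $t^\lambda t^\mu/(t^\alpha t^\beta)=\kappa^{\lambda\mu}_{\alpha\beta}(\delta(t))$ for all $t\in T$.
\end{lem}

\begin{proof}
Put $E=(\lambda\cap\mu)\setminus\alpha$ and $F=\beta\setminus(\lambda\cup\mu)$; both are nonempty. Since $t^\lambda t^\mu=t^{\lambda\cap\mu}t^{\lambda\cup\mu}$, the ratio in question is $\prod_E t_{ij}/\prod_F t_{ij}$. It equals $1$ on $D$, by \eqref{eq:weights} and the equality of multisets. So each diagonal contains as many boxes of $E$ as of $F$. Those of $E$ come first, since they lie in $\lambda$ and those of $F$ do not. Pairing them off writes the ratio as a nonempty product of factors
\[
t_{ij}/t_{i+l,j+l}=\delta(t)_{ij}\cdots\delta(t)_{i+l-1,j+l-1},\qquad l\ge1.\qedhere
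\]
\end{proof}

\begin{mydef}
Let $Z\subset\PP\times\Aff$ be the subscheme defined by the polynomials
\begin{equation}\label{eq:family}
p_\lambda p_\mu-p_{\lambda\cap\mu}\,p_{\lambda\cup\mu}+\sum a^{\lambda\mu}_{\alpha\beta}\,\kappa^{\lambda\mu}_{\alpha\beta}(c)\,p_\alpha p_\beta,
\end{equation}
and let $Z_c$ be its fiber over $c\in\Aff$. Let $T$ act on $\Aff$ by $t\cdot c=\delta(t)c$, multiplying entry by entry.
\end{mydef}

\begin{prop}\label{prop:family}
The family $Z\to\Aff$ is $T$-equivariant and flat. It has fibers $Z_0=X_P$ and $Z_{\delta(t)}=t\cdot\Gr(n,r)$ for $t\in T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:monomial}, acting by $t$ multiplies \eqref{eq:family} by $t^\lambda t^\mu$, so $Z$ is $T$-invariant. The monomials $\kappa$ vanish at $0$ and equal $1$ at $(1,\dots,1)$. By Theorem \ref{thm:classical}, the fibers over these points are $X_P$ and $\Gr(n,r)$. Equivariance gives the other fibers over $S$.

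For flatness, we show that the standard monomials are a $\CC[\Aff]$-basis of the ring defined by \eqref{eq:family}. The relations rewrite a nonstandard monomial $\prod p_\nu$ in terms of monomials of the same degree with larger $\sum|\nu|^2$: each replaces two partitions by two others with the same total size and a smaller minimum size. This process terminates, so the standard monomials span. They are linearly independent on every $t\cdot\Gr(n,r)$, since $t$ only rescales them. The coefficients of a relation among them therefore vanish on the dense set $S$, and so are zero.
\end{proof}

\begin{eg}
For $\Gr(5,2)$ we have $\delta(t)=(t_{11}/t_{22},\,t_{12}/t_{23})$. Take $\lambda=(3)$ and $\mu=(2,1)$. The sum has one term, with $\alpha=\emptyset$ and $\beta=(3,3)$, so $E=\{(1,1),(1,2)\}$ and $F=\{(2,2),(2,3)\}$. Indexed by columns, \eqref{eq:family} reads
\[
p_{15}p_{24}-p_{14}p_{25}+c_{11}c_{12}\,p_{12}p_{45}.
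\]
\end{eg}

\section{Smoothing}\label{sec:smoothing}

\subsection{The subgroup preserving the Grassmannian}
We use Lemma \ref{lem:D} to regard $H_{n,r}$ as a subgroup of $D$.

\begin{thm}\label{thm:group}
We have $G\cap D=H_{n,r}$, and this is the subgroup of $G$ that preserves $\Gr(n,r)$.
\end{thm}

\begin{proof}
Consider the $n$ rectangular partitions $(k^a)$ for $0\le a\le r$ and $(b^r)$ for $0<b<k$. The box $(i,j)$ lies in $(r+1-i)+(k-j)=h_{ij}$ of them, so $h$ is the sum of their indicator functions. Their column sets are the $n$ cyclic intervals of length $r$ in $\{1,\dots,n\}$, and each column lies in $r$ of these. For $t\in D$, formula \eqref{eq:weights} now gives
\begin{equation}\label{eq:h}
t^h=\frac{(z_1\cdots z_n)^r}{(z_1\cdots z_r)^n}.
\end{equation}
Normalize $z_1=1$. Then $t$ is $n$-torsion if and only if all $z_l^n=1$, and in that case $t^h=(z_1\cdots z_n)^r$. This proves that $G\cap D=H_{n,r}$.

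It remains to see that any $t\in T$ preserving $\Gr(n,r)$ lies in $D$. Fix $i<r$ and $j<k$. For $2\ge a\ge b\ge0$, let $q_{ab}$ be the Pl\"ucker coordinate of the partition $(k^{i-1},\,j-1+a,\,j-1+b)$. These six minors share $r-2$ columns and choose their other two from four consecutive columns. On $\Gr(n,r)$ they therefore satisfy the three-term relation
\begin{equation}\label{eq:three}
q_{20}q_{11}-q_{10}q_{21}+q_{00}q_{22}=0.
\end{equation}
Acting by $t$ multiplies the first two terms by a common factor, and the third by that factor divided by $\delta(t)_{ij}$. As $q_{00}q_{22}$ does not vanish identically on $\Gr(n,r)$, we must have $\delta(t)_{ij}=1$.
\end{proof}

\subsection{The quotient family}

\begin{thm}\label{thm:smooth}
For every $c\in S$, the scheme-theoretic fiber of $Z/G\to\Aff/G$ over $[c]$ is isomorphic to $\Gr(n,r)/H_{n,r}$. The reduced fiber over $[0]$ is $X_P/G=X_{Q^\vee}$.
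\end{thm}

\begin{proof}
In characteristic zero, taking $G$-invariants commutes with base change. So the fiber over $[c]$ is $(Z\times_{\Aff}O)/G$, where $O$ is the fiber of $\Aff\to\Aff/G$ over $[c]$.

The group $G$ acts on $S$ by translations through $\delta$, with kernel $G\cap D=H_{n,r}$. Thus $G/H_{n,r}$ acts freely on $S$, and for $c=\delta(t)$ the scheme $O$ is the reduced orbit $G\cdot c$. The fiber is then
\[
\Big(\bigsqcup_{c'\in G\cdot c}Z_{c'}\Big)\Big/G\;\cong\; Z_c/H_{n,r}\;=\;\big(t\cdot\Gr(n,r)\big)/H_{n,r}\;\cong\;\Gr(n,r)/H_{n,r},
\]
where the last step holds because $t$ commutes with $H_{n,r}$.

For $c=0$ the scheme $O$ is supported at the origin. The reduced fiber is therefore $Z_0/G=X_P/G$, which is $X_{Q^\vee}$ by Lemma \ref{lem:G}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
One also gets a flat family over a line with these fibers. Pull $Z/G$ back along $\CC\to\Aff/G$, $s\mapsto[(s,\dots,s)]$, and let $Y$ be the result with its reduced structure. The corresponding pullback of $Z$ is flat over $\CC$ and surjects onto $Y$. So every component of $Y$ dominates $\CC$, and $Y$ is flat. The fibers over $s\ne0$ are unchanged, since they were already reduced.
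\end{rem}

\subsection{Equations for the fibers}\label{sec:equations}
The version of Theorem \ref{thm:smooth} in \cite{CDK} also specifies the orbits $G\cdot c$ by equations. We recover these next. Let $d=\gcd(n,r)$, and call a Laurent monomial $f$ in the $c_{ij}$ \emph{admissible} if $f(\delta(t))=t^m$ with $m\equiv h$ modulo $dM$.

\begin{prop}\label{prop:orbits}
The monomial $\prod c_{ij}^{-ij}$ is admissible. For any admissible $f$, the $G$-orbits in $S$ are the nonempty common level sets of the functions $c_{ij}^n$ and $f^{n/d}$.
\end{prop}

\begin{proof}
The product $ij$ vanishes modulo $d$ when $i\in\{0,r\}$ or $j\in\{0,k\}$. So for every box, including those on the boundary, the exponent of $t_{ij}$ in $\prod\delta(t)_{ij}^{-ij}$ is congruent to $(i-1)(j-1)-ij=1-i-j\equiv h_{ij}$.

For the second statement we must show that $\delta(G)$ is the group of $n$-torsion points $c\in S$ with $f(c)^{n/d}=1$. If $t\in T$ is $n$-torsion then $f(\delta(t))^{n/d}=(t^h)^{n/d}$, which gives one inclusion. Conversely, lift such a $c$ to an $n$-torsion point $t$. Then $t^h$ is an $(n/d)$-th root of unity, so $t^h=\zeta^{-r}$ for some $\zeta$ with $\zeta^n=1$. By \eqref{eq:h}, multiplying $t$ by the element $z=(1,\dots,1,\zeta)$ of $D$ gives a lift of $c$ in $G$.
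\end{proof}

We now match this with \cite[Definition 4.15]{CDK}. There, each term $p_\alpha p_\beta$ receives its own coefficient, and two kinds of equation are imposed on the coefficients. Both involve monomials specified by their weights; we take weights for all of $T$, which makes the monomials unique.

Equations of the first kind express every coefficient in terms of the coefficients in the relations \eqref{eq:three}. The latter are our $c_{ij}$, and the expressions are those of Lemma \ref{lem:monomial}. The result is our family $Z\to\Aff$.

The one remaining equation is $f^{n/d}=1$, for the following $f$. Tile the rectangle by $d\times d$ blocks. For each block and each $0<a<d$, take the product of the $t_{ij}$ in its first $a$ columns, multiply by the product over its first $d-a$ rows, and divide by the product over the block. Then $f(\delta(t))$ is the product of all these ratios. If the box $(i,j)$ has position $(i',j')$ in its block, the exponent of $t_{ij}$ is
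\[
(d-j')+(d-i')-(d-1)\equiv1-i-j\equiv h_{ij}\pmod d,
\]
so $f$ is admissible. By Proposition \ref{prop:orbits}, for nonzero constants $b_{ij}$ the set
\[
\{c\in S: f(c)^{n/d}=1,\ c_{ij}^n=b_{ij}\text{ for all }i,j\}
\]
is a single $G$-orbit whenever it is nonempty. By Theorem \ref{thm:smooth}, the quotient by $G$ of its preimage in $Z$ is a fiber of the quotient family, and is isomorphic to $\Gr(n,r)/H_{n,r}$. This is \cite[Theorem 4.16]{CDK}.

We have not imposed $f^{n/d}=1$ on our own base, because it can remove the special fiber. For $\Gr(4,2)$ it reads $c_{11}^2=1$.

\begin{rem}\label{rem:reduced}
If $r=1$ or $k=1$, then $\Aff$ is a point and $X_{Q^\vee}=\PP^{n-1}/H_{n,r}$. In all other cases, no flat proper family over a smooth curve has general fiber $\Gr(n,r)/H_{n,r}$ and scheme-theoretic special fiber $X_{Q^\vee}$.

Indeed, $X_{Q^\vee}$ is Gorenstein, so such a family would preserve the anticanonical degree. Let $v=n^{rk}\deg\Gr(n,r)$ be the common anticanonical degree of $\Gr(n,r)$ and $X_P$. The degree of $X_{Q^\vee}$ is the normalized volume of $P^\vee$ in $\overline M$, namely $v/|G|$. The degree of $\Gr(n,r)/H_{n,r}$ is $v/|H_{n,r}|$, because for $r,k\ge2$ the fixed locus of a nonscalar diagonal matrix is a union of products of Grassmannians of codimension at least two. These degrees differ, since Proposition \ref{prop:orbits} gives $|G|/|H_{n,r}|=|\delta(G)|\ge n^{(r-1)(k-1)}/d>1$.
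\end{rem}

\begin{thebibliography}{99}

\bibitem{BCKS}
V.~V. Batyrev, I.~Ciocan-Fontanine, B.~Kim, and D.~van Straten, \emph{Mirror symmetry and toric degenerations of partial flag manifolds}, Acta Math. \textbf{184} (2000), 1--39.

\bibitem{BMN}
L.~Bossinger, F.~Mohammadi, and A.~N\'ajera Ch\'avez, \emph{Families of Gr\"obner degenerations, Grassmannians and universal cluster algebras}, arXiv:2007.14972.

\bibitem{CDK}
T.~Coates, C.~Doran, and E.~Kalashnikov, \emph{Unwinding toric degenerations and mirror symmetry for Grassmannians}, Forum Math. Sigma \textbf{10} (2022); arXiv:2110.07273. References are to the arXiv version.

\bibitem{GL}
N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and Schubert varieties to toric varieties}, Transform. Groups \textbf{1} (1996), 215--248.

\bibitem{GP}
B.~R. Greene and M.~R. Plesser, \emph{Duality in Calabi--Yau moduli space}, Nucl. Phys. B \textbf{338} (1990), 15--37.

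\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem{Hibi}
T.~Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11} (1987), 93--109.

\bibitem{Makhlin}
I.~Makhlin, \emph{Gr\"obner fans of Hibi ideals, generalized Hibi ideals and flag varieties}, arXiv:2003.02916.

\bibitem{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial commutative algebra}, Springer, New York, 2005.

\bibitem{Miura}
M.~Miura, \emph{Minuscule Schubert varieties and mirror symmetry}, arXiv:1301.7632.

\bibitem{SWY}
A.~Salerno, U.~Whitcher, and C.~Yu, \emph{Deformations of highly symmetric Calabi--Yau Grassmannian hypersurfaces}, arXiv:2403.15898.

\bibitem{Stanley}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

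\end{thebibliography}

\end{document}
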